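\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{ques}{Question}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Gal}{Gal}

\title[Intersective $S_n$ and $A_n$ polynomials]{Intersective $S_n$ and $A_n$ polynomials with the least number of irreducible factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $r(G)$ be the least number of irreducible factors of an intersective polynomial with Galois group $G$ over $\Q$, and let $\gamma(G)$ be the normal covering number of $G$. Bubboloni and Sonn proved that $\gamma(S_n)\le r(S_n)\le\gamma(S_n)+1$, and asked whether $S_n$ has a Galois realization over $\Q$ all of whose decomposition groups are cyclic. We construct such realizations for every symmetric group and for every alternating group, over every number field. It follows that $r(S_n)=\gamma(S_n)$ for all $n\ge3$ and that $r(A_n)=\gamma(A_n)$ for all $n\ge4$.
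\end{abstract}
\maketitle

\section{Introduction}

A monic polynomial in $\Z[X]$ is \emph{intersective} if it has a root in every $\Q_p$ but none in $\Q$. For a finite noncyclic group $G$, let $r(G)$ be the least number of irreducible factors of an intersective polynomial with Galois group $G$. The \emph{normal covering number} $\gamma(G)$ is the least number of proper subgroups whose conjugates cover $G$. Requiring also that all these conjugates intersect trivially defines a number $s(G)\geq\gamma(G)$. The link between arithmetic and group theory is Sonn's criterion.

\begin{prop}[{\cite[Prop.~2.1]{So}}]\label{sonn}
Let $K/\Q$ be Galois with group $G$. The following are equivalent.
\begin{itemize}
\item[(1)] $K$ is the splitting field of a product of $m$ irreducible nonlinear polynomials, and this product has a root in every $\Q_p$.
\item[(2)] There are $m$ proper subgroups whose conjugates cover $G$ and intersect trivially, such that every decomposition group at a finite prime lies in one of these conjugates.
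\end{itemize}
\end{prop}

Thus $s(G)\le r(G)$. Equality holds if $G$ is the group of a \emph{locally cyclic} extension of $\Q$, that is, one whose decomposition groups are all cyclic. Such extensions exist for solvable $G$, by Shafarevich's construction (see \cite{So}).

Bubboloni and Sonn \cite{BS} realized $S_n$ with decomposition groups that are cyclic or of the form $C_{2m}\times C_2$. They deduced that $r(S_n)\le\gamma(S_n)+1$, and that $r(S_n)=\gamma(S_n)$ for odd $n$ and some even $n$. Their Arithmetic Question asks whether the noncyclic groups can be avoided. Kim and K\"onig \cite{KK} gave locally cyclic realizations of the powers of $S_n$ for $n\le10$. For alternating groups, $r(A_n)=\gamma(A_n)$ was obtained in small degrees in \cite{RS,KRS}. Our main result covers both families in all degrees.

\begin{thmA}
Let $G=S_n$ with $n\ge2$, or $G=A_n$ with $n\ge4$. Let $E$ be a number field and $P$ a finite set of primes. There is a locally cyclic extension $K/\Q$ with group $G$ which is linearly disjoint from $E$ and unramified at $P$.

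If $G=S_n$, one can moreover require that $K$ be totally real, that the primes in $P$ split completely in $K$, and that every prime ramified in $K$ split completely in $E$.
\end{thmA}

\begin{corB}
We have $r(S_n)=\gamma(S_n)$ for all $n\ge3$, and $r(A_n)=\gamma(A_n)$ for all $n\ge4$. In each case the minimum is attained by infinitely many polynomials with linearly disjoint splitting fields.
\end{corB}

As in \cite{KK}, we specialize a cover of the line so that every prime meeting a branch point splits in the residue field at that point. The difficulty is to make this compatible, under the reciprocity law, with cyclic behaviour at the bad primes. We achieve this by taking the cover very close to a degenerate one at finitely many places.

For $S_n$ we use polynomials with rational critical points, as Hilbert and Kedlaya \cite{Ke} did, and a theorem of Matthiesen \cite{Ma}. For $A_n$ we use a family of covers with two rational branch points and a conjugate pair. This leads to a problem on two linear forms and a quadratic form, which we solve in Section~\ref{forms}.

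Two further papers are close to this one. Frei, K\"onig and Tinkov\'a \cite{FKT} extended the Green--Tao--Ziegler theorem to Chebotarev sets of primes, with an appendix on inverse Galois theory. We have not been able to consult that appendix. It may contain the existence of locally cyclic $S_n$-extensions for all $n$, and we claim no priority for that statement. Prime values of linear forms together with a quadratic form are the subject of a recent preprint of Achenjang and Woo \cite{AW}, with which we have likewise not compared our statements. We therefore claim no novelty for Proposition~\ref{analytic}, and we prove it in full. We know of no earlier case of Theorem A or Corollary B covering infinitely many alternating groups.

The following question from \cite{KK} contains the inverse Galois problem, and we do not settle it.

\begin{ques}
Is every finite group the Galois group of a locally cyclic extension of $\Q$?
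\end{ques}

\section{Intersective polynomials with few irreducible factors}

We first derive the consequences of Theorem A. The next lemma is \cite[Lemma 2.1]{BS} in the symmetric case.

\begin{lem}\label{sgamma}
If $G=S_n$ with $n\ge3$, or $G=A_n$ with $n\ge4$, then $s(G)=\gamma(G)$.
\end{lem}
\begin{proof}
The intersection of all the conjugates in a covering is a proper normal subgroup. For $n\ne4$ it can be nontrivial only if $G=S_n$ and every member of the covering is $A_n$, which is absurd. For $n=4$, the conjugates of a point stabilizer and of a Sylow $2$-subgroup cover $G$ and intersect trivially, and always $\gamma(G)\ge2$.
\end{proof}

\begin{proof}[Proof of Corollary B]
Apply Theorem A repeatedly, with $E$ the compositum of the fields already found. This gives infinitely many linearly disjoint locally cyclic $G$-extensions. A cyclic subgroup lies in a member of any covering of $G$. So each of these fields satisfies Proposition~\ref{sonn}(2) with $m=s(G)=\gamma(G)$.
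\end{proof}

\begin{cor}\label{products}
Let $G$ be a direct product of symmetric groups and at most one alternating group $A_n$, $n\geq 4$. Every number field has infinitely many linearly disjoint locally cyclic $G$-extensions. If $G$ is noncyclic, then $r(G)=s(G)$.
\end{cor}
\begin{proof}
Realize the factors one at a time, starting with the alternating one. At each later step let $E$ contain the fields already found, and let $P$ contain their ramified primes. A prime that ramifies in one factor then splits completely in all the others, so the compositum is locally cyclic. It can be made linearly disjoint from any given number field, and base change replaces decomposition groups by subgroups.
\end{proof}

\section{Specializations}

From now on we assume, as we may, that $E/\Q$ is Galois. We write $\zeta_l$ for a primitive $l$-th root of unity. By Krasner's lemma, the splitting field of a separable polynomial over $\Q_p$ or $\mathbb R$ is unchanged by small perturbations. We use this freely. The two lemmas below are standard; the first is an elementary form of results in \cite{KLN}.

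\begin{lem}\label{puiseux}
Let $F(T,X)\in\Q[T,X]$ be monic and separable in $X$. Let $L$ be a number field, $\kappa\in L^*$, and let $\pi(T)$ be $1/T$ or $T-\tau$ with $\tau\in L$. Suppose that $F$ splits in $L((y))$, where $y^e=\pi(T)/\kappa$. Then there are numbers $\rho_p>0$, equal to $1$ for almost all $p$, with the following property. For every embedding $L\to\overline{\Q}_p$, every $t\in\Q_p$ with $0<|\pi(t)|_p<\rho_p$, and every $y_0$ with $y_0^e=\pi(t)/\kappa$, the polynomial $F(t,X)$ splits in $\Q_pL(y_0)$.
\end{lem}
\begin{proof}
The roots $x_i(y)\in L((y))$ are algebraic over $L(y)$. By Eisenstein's theorem on the denominators of algebraic series, they converge $p$-adically on a punctured disc, and on $0<|y|_p<1$ for almost all $p$. Substitute $y_0$ in $F=\prod_i(X-x_i(y))$.
\end{proof}

If $\zeta_e\in L$ and $p$ splits completely in $L$, then $\Q_pL(y_0)$ is a Kummer extension of $\Q_p$. The splitting field of $F(t,X)$ over $\Q_p$ is then cyclic.

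\begin{lem}\label{aux}
Let $F\in\Q(s)[X]$ be monic and separable, with Galois group $G$ over both $\Q(s)$ and $\overline\Q(s)$. Let $S_1$ be a finite set of places and $0\ne R\in\Q[s]$. There are a finite set $\Sigma$ of primes outside $S_1$, and integers $s_p$ $(p\in\Sigma)$ with $R(s_p)\in\Z_p^*$, with the following property. If $s\in\Q$ and $s\equiv s_p \pmod p$ for all $p\in\Sigma$, then $F(s,X)$ is separable, and its splitting field $K$ has group $G$, is linearly disjoint from $E$, and is unramified at $\Sigma$.
\end{lem}
\begin{proof}
Fix a conjugacy class of $G$. By the Chebotarev theorem for function fields, for large $p$ there are $\gg p$ residues $s_p$ at which $F$ is separable modulo $p$ with Frobenius in this class (see \cite{DG}). For each class choose a different large $p$ split completely in $E$, and such a residue with $R(s_p)\not\equiv0$. Then $\Gal(KE/E)\le G$ meets every conjugacy class of $G$, so it equals $G$.
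\end{proof}

\section{The symmetric case}

We use the following case of \cite[Conjecture 9.1]{HW}.

\begin{thm}[Matthiesen {\cite{Ma}}; see {\cite[Theorem 9.14]{HW}}]\label{matthiesen}
Let $a_1,\dots,a_r\in\Q$ be distinct, let $b_1,\dots,b_r\in\Q^*$, and let $L/\Q$ be a finite Galois extension. Let $S$ be a finite set of places containing $\infty$, the primes ramified in $L$, and the primes at which some $b_i$ is not a unit. For $\nu\in S$, let $s_\nu\in\Q_\nu$ be such that every $b_i(s_\nu-a_i)$ is a norm from $(L\otimes\Q_\nu)^*$. Then there is $s\in\Q$, arbitrarily close to $s_\nu$ for all $\nu\in S$, such that every prime $p\notin S$ with $\ord_p(s-a_i)>0$ for some $i$ splits completely in $L$.
\end{thm}

\subsection{The cover}
For an indeterminate $\eps$, put
\[
g(X)=n\int_0^X\prod_{i=0}^{n-2}(Y-\eps^i)\,dY,\qquad \tau_i=g(\eps^i)\quad(0\le i\le n-2).
\]
The coefficient of $X^{n-j}$ in $g$ is $(-1)^j\frac{n}{n-j}\eps^{j(j-1)/2}(1+O(\eps))$ for $0\le j<n$. By the Newton polygon, the roots of $g$ are $0$ and series $\frac{n-j}{n-j-1}\eps^j+\cdots\in\Q[[\eps]]$, where $0\le j\le n-2$. Hence $\ord_\eps\tau_i=i+\sum_j\min(i,j)$, so the $\tau_i$ are distinct and nonzero. Let $\beta_i\in\Q^*$ be the lowest coefficient of $-\tau_i$.

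Let $\Omega/\Q(\eps)$ be generated by $E(\zeta_n)$ and the roots of all the $g-\tau_i$, and let $M$ be its degree. Put $\eps=\eta^M$ and $\Gamma=\Gal(\Omega(\eta)/\Q(\eta))$. Then $|\Gamma|$ divides $M$, and $\Omega(\eta)/\Q(\eta)$ is unramified at $\eta=0$ by Abhyankar's lemma. Each unramified rational value of $\eta$ gives a homomorphism $\varphi_\eta:\Gal(\overline\Q/\Q)\to\Gamma$, defined up to conjugacy.

Let $V$ be a finite set of places containing $\infty$, $P$, the primes dividing $n$, the primes at which $\varphi_0$ ramifies, and those at which some $\beta_i$ is not a unit. By Hilbert's irreducibility theorem with weak approximation \cite{Ek}, we can fix $\eta\in\Q^*$, as small as we wish at all $\nu\in V$, with $\varphi_\eta$ surjective. We take it so small that the $\tau_i$ remain distinct and nonzero and, for all $\nu\in V$:
\begin{itemize}
\item[(a)] $g$ has $n$ distinct roots in $\Q_\nu$;
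\item[(b)] $-\tau_i\in\beta_i(\Q_\nu^*)^M$ for all $i$;
\item[(c)] $\varphi_\eta$ and $\varphi_0$ have conjugate restrictions to $\Gal(\overline\Q_\nu/\Q_\nu)$.
\end{itemize}
Here (a) uses the convergence of algebraic series near $0$, and (c) is Krasner's lemma.

Now $g\in\Q[X]$. The field $L$ cut out by $\varphi_\eta$ has group $\Gamma$, contains $E(\zeta_n)$, and splits every $g-\tau_i$. Therefore $g(X)-T$ splits in $L((y))$, both for $y^n=1/T$ and for $y^2=2(T-\tau_i)/g''(\eps^i)$. Its Galois group over $\overline\Q(T)$ is transitive and generated by transpositions, so it is $S_n$.

Let $\mathcal N_\nu\subseteq\Q_\nu^*$ be the group of norms from $(L\otimes\Q_\nu)^*$. It contains the $M$-th powers.

\begin{lem}\label{recip}
For each $i$ there is $b_i\in\Q^*$ such that $b_i\in\mathcal N_\nu$ for $\nu\in V$, and $-b_i/\tau_i\in\mathcal N_\nu$ for $\nu\notin V$.
\end{lem}
\begin{proof}
Let $\mathrm{rec}_\nu$ be the local reciprocity map and $\chi:\Gamma\to\mathbb C^*$ a character. By (b) and (c),
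\[
\prod_{\nu\in V}\chi\varphi_\eta(\mathrm{rec}_\nu(-\tau_i))=\prod_{\nu\in V}\chi\varphi_0(\mathrm{rec}_\nu(\beta_i)).
\]
The right side is $1$ by global reciprocity, since outside $V$ the character $\chi\varphi_0$ is unramified and $\beta_i$ is a unit. So the id\`ele with components $-\tau_i$ in $V$ and $1$ elsewhere has trivial Artin symbol in $\Gamma^{\rm ab}$. The same then holds for the id\`ele with components $1$ in $V$ and $-1/\tau_i$ elsewhere. By class field theory, some rational multiple of the latter is the norm of an id\`ele of $L$.
\end{proof}

\subsection{Proof of Theorem A for $S_n$}
We specialize $g(X)-1/s$. We apply Theorem~\ref{matthiesen} to the points $1/\tau_i$, with the constants $b_i$, and to the point $0$, with the constant $1$.

Let $S_1\supseteq V$ be a finite set of places outside which $L$ is unramified, $g$ is integral, the $b_i$ and $\tau_i$ are units, and $\rho_p=1$ in Lemma~\ref{puiseux} at $\infty$ and at each $\tau_i$. Take $\Sigma$ from Lemma~\ref{aux}, with $R=s\prod_i(s-1/\tau_i)$, and put $S=S_1\cup\Sigma$. The local points are as follows.

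For $\nu\in V$, let $s_\nu$ be an $M$-th power with $|s_\nu|_\nu$ very large. Every $s_\nu-1/\tau_i$ is then an $M$-th power, so the norm conditions hold by Lemma~\ref{recip}. By (a), $g-1/s_\nu$ splits over $\Q_\nu$.

For $p\in S_1\setminus V$, let $s_p=p^{jMn}$ with $j$ large. Then $s_p-1/\tau_i$ is $-1/\tau_i$ times an $M$-th power, so the norm conditions hold again. By Lemma~\ref{puiseux}, $g-1/s_p$ splits in $\Q_p(\zeta_n)$, which is unramified because $p\nmid n$.

For $p\in\Sigma$, take $s_p$ from Lemma~\ref{aux}. The norm conditions hold because all the elements involved are units and $L$ is unramified at $p$.

Let $s$ be given by Theorem~\ref{matthiesen}, put $t=1/s$, and let $K$ be the splitting field of $g-t$. It has group $S_n$, is linearly disjoint from $E$, is split at $V$, and is unramified at $S$. Let $p\notin S$ ramify in $K$. The discriminant of $g-t$ is $\pm n^n\prod_i(t-\tau_i)$, so $|t|_p>1$ or $|t-\tau_i|_p<1$ for some $i$. That is, $\ord_p s>0$ or $\ord_p(s-1/\tau_i)>0$. Hence $p$ splits completely in $L$, and so in $E$. Its decomposition group is cyclic by Lemma~\ref{puiseux}. \qed

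\section{Two linear forms and a quadratic form}\label{forms}

Given a finite set $S$ of primes, write $[x]=|x|\prod_{p\in S}|x|_p$ for the positive prime-to-$S$ part of $x\in\Q^*$.

\begin{prop}\label{analytic}
Let $Q(u,v)=u^2+Buv+Cv^2=(u+\theta v)(u+\theta'v)$, with $B,C\in\Q$ and $C(B^2-4C)\ne0$. Let $a,m\ge1$. Let $S$ be a finite set of primes, containing those that divide $6am$, outside which $B$ is integral and $C$ and $B^2-4C$ are units. Let $u_0,v_0\in\Q^*$ satisfy $Q(u_0,v_0)\neq0$, $[u_0]\equiv[v_0]\equiv1\pmod a$, and
\[
\begin{cases}
[Q(u_0,v_0)]\equiv1\pmod m&\text{if }\theta\notin\Q,\\
[u_0+\theta v_0]\equiv[u_0+\theta'v_0]\equiv1\pmod m&\text{if }\theta\in\Q.
\end{cases}
\]
Then there are $u,v\in\Q^*$, integral outside $S$ and arbitrarily close to $u_0,v_0$ at all $p\in S$, such that every prime $p\notin S$ dividing $uv$ is $1$ modulo $a$, and every prime $p\notin S$ dividing $Q(u,v)$ is $1$ modulo $m$.
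\end{prop}

For $\theta\notin\Q$ we look for $u+\theta v$ as a fixed element times two prime elements, one of them very small. Bilinear structure of this kind was exploited in \cite{BHB,BrS,GS}. The reduction to linear forms by the Cauchy--Schwarz inequality is in the spirit of \cite{FH,GS}.

\subsection{Tools}
Let $\Lambda$ be the von Mangoldt function. Let $\Lambda_w(x)=\prod_{p<w}(1-1/p)^{-1}$ if $x$ has no prime factor below $w$, and $\Lambda_w(x)=0$ otherwise. We use four known results.

\smallskip
(I) (Leng \cite{Le}; see also \cite[Section 2]{Kai2}.) If $W=\exp((\log Y)^{1/10})$, then for every $A$ the Gowers norm satisfies $\|\Lambda-\Lambda_W\|_{U^3[Y]}\ll_A(\log Y)^{-A}$.

\smallskip
(II) (\cite[Exercise 1.3.23]{Ta}.) Let $\psi_1,\dots,\psi_4$ be affine-linear forms on $\F^2$, where $\F$ is a finite prime field, with pairwise independent linear parts. For functions $f_i:\F\to\mathbb C$ and each $j$, the mean of $\prod_i f_i\circ\psi_i$ has absolute value at most $\|f_j\|_{U^3}\prod_{i\ne j}\|f_i\|_\infty$.

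\smallskip
(III) (The fundamental lemma of the sieve; see \cite[Chapter 6]{IK}.) Consider a set with nonnegative weights, and for each prime $p<z$ a subset to be removed. For squarefree $d$ composed of such primes, suppose that the elements removed by all $p\mid d$ have weight $h(d)\mathcal X+r_d$, where $h$ is multiplicative and $0\le h(p)\le\min(4/p,4/5)$. Then for $j\ge1$ the remaining weight is
\[
\mathcal X\prod_{p<z}(1-h(p))\,(1+O(e^{-j}))+O\Big(\sum_{d\le z^j}|r_d|\Big).
\]

(IV) (Mitsui \cite{Mi}, in the form stated in \cite[Section 1.2]{Kai1}.) Let $\cO$ be the ring of integers of a quadratic field, $U\subset\cO\otimes\mathbb R$ a bounded convex open set, and $A>0$. For $q\le(\log N)^A$ and $b\in(\cO/q)^*$, the sum of $\log|\Nm\beta|$ over prime elements $\beta\in NU$ with $\beta\equiv b\pmod q$ is
\[
c_\cO\,\mathrm{vol}(U)N^2/|(\cO/q)^*|+O_{\cO,U,A}(N^2(\log N)^{-A}),
\]
where $c_\cO>0$.

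\smallskip
Let $N$ be large, and put $\cL=\log N$ and $w=\cL^{10}$. The next lemma follows the method of \cite{Le,TT}.

\begin{lem}\label{corr}
Let $S\ni2,3$ be a fixed finite set of primes, and let $I\subset\Z^2$ be a product of two intervals whose points have size $O(N)$. Let $\psi_1,\dots,\psi_4:\Z^2\to\Z$ be affine-linear, with coefficients $O(w)$, positive on $I$, and with all values prime to $S$. Suppose that their linear parts are pairwise independent, and nonzero modulo every $p\notin S$. Then there is a number $\mathfrak S$ such that, for every choice of $f_i\in\{\Lambda,\Lambda_w\}$,
\[
\sum_{x\in I}\prod_{i=1}^4f_i(\psi_i(x))=\mathfrak S|I|+O(N^2\cL/w).
\]
\end{lem}
\begin{proof}
Put $Y=\lceil Nw^2\rceil$, so that $1\le\psi_i\le Y$ on $I$, and take $W$ as in (I). Choose a prime $N'\in[10Y,20Y]$. Restrict all functions to $[1,Y]$ and regard them as functions on $\F_{N'}$. The six determinants of pairs of linear parts are nonzero and $O(w^2)$, hence nonzero modulo $N'$.

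The Fourier coefficients of the indicator of $I$ on $\F_{N'}^2$ have $\ell^1$-norm $O(\cL^2)$. Each character of $\F_{N'}^2$ can be absorbed in $f_1\circ\psi_1$ and $f_2\circ\psi_2$ without changing any $U^3$-norm. All our functions are $O(\cL)$. By (I) and (II), replacing each $\Lambda$ by $\Lambda_W$ therefore changes the sum by $O(Y^2\cL^{5-A})$, which is acceptable for $A$ large.

So let $f_i=\Lambda_{w_i}$ with $w_i\in\{w,W\}$. For $p<W$, remove the $x$ such that $p\mid\psi_i(x)$ for some $i$ with $w_i>p$. The density $h(p)$ of this condition is $0$ for $p\in S$ and at most $4/p$ otherwise, and $r_d=O(Nd)$. By (III), with $z^j=N^{1/4}$, the sum is
\[
|I|\,\big(1+O(e^{-\sqrt\cL})\big)\prod_{p<W}\mathfrak s_p+O(N^{3/2}\cL^4),\qquad
\mathfrak s_p=\frac{1-h(p)}{(1-1/p)^{\#\{i:\,w_i>p\}}}.
\]
The product $\mathfrak S=\prod_{p<w}\mathfrak s_p$ is independent of the $w_i$ and is $O((\log w)^4)$. For $p\ge w$ we have $\mathfrak s_p=1+O(p^{-2})$, unless $p$ divides one of the determinants. There are $O(1)$ such exceptions, and for them $\mathfrak s_p=1+O(1/p)$. Thus the primes $p\ge w$ contribute a factor $1+O(1/w)$.
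\end{proof}

\subsection{Proof of Proposition~\ref{analytic}}
Let $M$ be a sufficiently high power of $\prod_{p\in S}p$.

Suppose first that $\theta\in\Q$. Let $(u,v)$ run through a coset of $M\Z^2$ whose points are integral outside $S$ and close to $(u_0,v_0)$ at $S$. Multiply each of the four forms $\ell\in\{u,v,u+\theta v,u+\theta'v\}$ by $[\ell(u_0,v_0)]/\ell(u_0,v_0)$. The resulting forms take integer values, prime to $S$ and congruent to $[\ell(u_0,v_0)]$ modulo $am$. They are positive in the direction of $(u_0,v_0)$. Their product has no fixed prime divisor, since four lines through the origin do not cover $\F_p^2$ for $p\ge5$. By the theorem of Green and Tao \cite[Corollary 1.9]{GT}, they take prime values simultaneously, as required.

Now let $\Q(\theta)$ be a quadratic field, with ring of integers $\cO$. For $p\notin S$ we have $\cO\otimes\Z_p=\Z_p[\theta]$, and $\theta$ is a unit there. Write elements of the field as $z=u(z)+\theta v(z)$, and put $z_0=u_0+\theta v_0$.

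Let $\mathfrak c$ be the prime-to-$S$ part of the ideal $(z_0)$. Choose a prime $\mathfrak q$ of degree one, not above $S$, in the narrow ray class of $\mathfrak c$ modulo $M$. Thus $\mathfrak q=\kappa\mathfrak c$, with $\kappa\equiv1\pmod M$ totally positive. Then $\Nm\mathfrak q\equiv[Q(u_0,v_0)]\equiv1\pmod m$, and the prime-to-$S$ part of $z_1=\kappa z_0$ is $\mathfrak q$.

Fix small open parallelograms $U_0\ni1$ and $U_1\ni\kappa^{-1}$ in $\cO\otimes\mathbb R$, with sides parallel to a $\Z$-basis of $\cO$. We take them so small that the norm is positive on their closures, and that $u(z)/u_0$ and $v(z)/v_0$ are positive on $z_1U_0U_1$. Define
\begin{align*}
\mathcal A&=\{\alpha\in wU_0:\ \alpha\equiv1\ (\mathrm{mod}\ M),\ \alpha\text{ a prime element of degree one}\},\\
\mathcal R&=(1+M\cO)\cap NU_1,\qquad \mathcal B=\{\beta\in\mathcal R:\ \beta\text{ a prime element}\}.
\end{align*}
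There are only $O(w)$ prime elements of degree two in $wU_0$, and $O(N)$ in $NU_1$. By (IV), $H=|\mathcal A|\asymp w^2/\log w$ and $|\mathcal B|\asymp N^2/\cL$. Coordinates on $1+M\cO$ identify $\mathcal R$ with a box $I\subset\Z^2$. For $\alpha\in\mathcal A$ and $\beta\in1+M\cO$, put
\[
\psi_\alpha(\beta)=\frac{[u_0]}{u_0}\,u(z_1\alpha\beta),\qquad
\psi'_\alpha(\beta)=\frac{[v_0]}{v_0}\,v(z_1\alpha\beta).
\]
Since $z_1\alpha\beta$ is close to $z_0$ at $S$, these are integers, prime to $S$ and congruent to $1$ modulo $a$. As functions on $\Z^2$ they are affine-linear with coefficients $O(w)$, and they are positive on $I$.

It suffices to find $\alpha\in\mathcal A$, and $\beta\in\mathcal B$ of degree one, such that $\psi_\alpha(\beta)$ and $\psi'_\alpha(\beta)$ are prime. Indeed, for $z=z_1\alpha\beta$ we then have $[\Nm z]=\Nm\mathfrak q\cdot\Nm\alpha\cdot\Nm\beta$, a product of three primes that are $1$ modulo $m$.

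\emph{The variance.} For $p\notin S$ and $N$ large, $z_1\alpha$ generates a nonzero ideal of $\cO/p$. This ideal lies in neither of the lines $\F_p$ and $\F_p\theta$, whose nonzero elements are units. So the linear parts of $\psi_\alpha$ and $\psi_\alpha'$ are nonzero modulo $p$. The linear parts of $\psi_\alpha,\psi'_\alpha,\psi_{\tilde\alpha},\psi'_{\tilde\alpha}$ are pairwise independent unless $\tilde\alpha/\alpha\in\Q\cup\theta\Q\cup\theta^{-1}\Q$. This excludes $O(Hw)$ pairs $(\alpha,\tilde\alpha)$. Put
\[
R(\beta)=\sum_{\alpha\in\mathcal A}\Lambda(\psi_\alpha(\beta))\Lambda(\psi'_\alpha(\beta)),
\]
and define $R_w$ in the same way from $\Lambda_w$. Expand $(R-R_w)^2$ and sum over $\mathcal R$. For each pair that is not excluded, the four main terms given by Lemma~\ref{corr} cancel. Hence
\begin{equation}\label{variance}
\sum_{\beta\in\mathcal R}(R(\beta)-R_w(\beta))^2\ll H^2N^2\cL/w+HwN^2\cL^4\ll H^2N^2\cL^{-5}.
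\end{equation}

\emph{The main term.} Fix $\alpha$ and give $\beta\in\mathcal B$ the weight $\log\Nm\beta$. For $p<w$ outside $S$, remove the $\beta$ with $p\mid\psi_\alpha(\beta)\psi'_\alpha(\beta)$. These lie on two lines through the origin of $\cO/p$, so they occupy a proportion $h(p)\le2/(p-1)$ of $(\cO/p)^*$. By (IV) with modulus $Md$, the hypothesis of (III) holds with $\mathcal X\asymp N^2$ and $r_d\ll_A N^2\cL^{-A}$, for $d$ up to any fixed power of $w$. Taking $j$ to be a large constant, we find that the remaining weight is $\gg N^2/(\log w)^2$, uniformly in $\alpha$. The nonzero value of $\Lambda_w$ is $\asymp\log w$. Therefore
\[
\sum_{\beta\in\mathcal B}R_w(\beta)\gg HN^2/\cL.
\]
By \eqref{variance} and the Cauchy--Schwarz inequality, $\sum_{\mathcal B}|R-R_w|\ll HN^2\cL^{-3}$. So $\sum_{\mathcal B}R\gg HN^2/\cL$. The terms in which $\beta$ has degree two, or one of the forms is a proper prime power, contribute only $HN^{3/2+o(1)}$. The required pair $(\alpha,\beta)$ therefore exists. \qed

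\section{The alternating case}

\subsection{The cover}
Let $n\ge4$. Put $(a,c)=(n-3,1)$ if $n$ is odd, and $(a,c)=(n-2,-1)$ if $n$ is even. Then $a\geq2$ is even. Put
\[
k=a+c,\qquad m=k+2,\qquad \sigma=(-1)^{a/2},\qquad d=\sigma(1+ca)=(-1)^{(k-1)/2}k.
\]
The numbers $k$ and $m$ are odd, and $\sqrt d\in\Q(\zeta_k)$. For $\eta\in\Q^*$ with $\sigma\eta^2\neq-1$, define
\[
\eps=\frac{\sigma\eta^2}{1+\sigma\eta^2},\qquad f(X)=X^a(X-1)^2(X-\eps)^c,\qquad s^*=(-\eps)^c(a\eps/k)^a.
\]
Let $F(T,X)$ be the numerator of $f(X)-T$. It is monic of degree $n$ in $X$. The critical points of $f$ other than $0,1,\infty$ are the two roots of
\begin{equation}\label{crit}
mX^2-(k+(a+2)\eps)X+a\eps.
\end{equation}
They differ from $0$, $1$ and $\eps$. Let $t_1,t_2$ be their images under $f$. If $\eta\to0$ in $\Q_p$, the roots of \eqref{crit} lie in $\Q_p$ and are asymptotic to $a\eps/k$ and $k/m$. So, with a suitable numbering,
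\begin{equation}\label{asym}
t_1=s^*(1+ca)^{-c}(1+o(1))\to0,\qquad t_2\to(k/m)^k(2/m)^2\neq 0.
\end{equation}
Our $\eta$ will be $2$-adically small, so we may assume $t_1\neq t_2$. Put $T_i=1/t_i$ and
\[
B=\frac{T_1+T_2}2,\qquad C=\frac{(T_1-T_2)^2}{16},\qquad q(s)=1+Bs+Cs^2,\qquad t(s)=\frac s{q(s)}.
\]
Then $B,C\in\Q$ and $B^2-4C=T_1T_2$. Write $q(s)=(1+\theta s)(1+\theta's)$. Since $1/t(s)=1/s+B+Cs$, we have
\begin{equation}\label{conic}
(1-t(s)/t_1)(1-t(s)/t_2)=t(s)^2(1/s-Cs)^2.
\end{equation}

\begin{lem}\label{cover}
\begin{itemize}
\item[i)] $F$ splits in $\Q(\zeta_a)((y))$ for $y^a=T/(-\eps)^c$, and in $\Q(\zeta_m)((y))$ for $y^m=1/T$.
\item[ii)] $F(t(s),X)$ has Galois group $A_n$ over $\Q(s)$ and over $\overline\Q(s)$.
\end{itemize}
\end{lem}
\begin{proof}
i) For $T$ near $0$, the roots near $0$ and near $1$ satisfy respectively
\begin{equation}\label{roots}
X^a(1+O(X))=\frac T{(-\eps)^c},\qquad (X-1)^2(1+O(X-1))=\frac T{(1-\eps)^c}.
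\end{equation}
The right sides equal $y^a$ and $(-\sigma\eta^2)^cy^a$. We have $\sqrt{-\sigma}\in\Q(\zeta_a)$, because $\sigma=1$ forces $4\mid a$. For $T$ near $\infty$, there are $m$ roots with $X^m(1+O(1/X))=T$. In each case any remaining root is a simple root near $\eps$, given by a series with rational coefficients.

ii) The inertia generators at $t_1$ and $t_2$ are transpositions. Suppose that $f=f_1\circ f_2$ over $\overline\Q$, with both degrees greater than $1$. Above a branch point of $f_1$, the inertia generator of $f$ moves at least four letters. So $f_1$ is branched only over $0$ and $\infty$, and $\deg f_1$ divides the order of every zero and pole of $f$. This fails at $\eps$. Thus the group of $F$ over $\overline\Q(T)$ is primitive. As it contains a transposition, it is $S_n$.

The inertia generators at $0$ and $\infty$ are even. Hence the discriminant of $F$ is $\kappa(1-T/t_1)(1-T/t_2)$ times a square in $\Q(T)$, for some $\kappa\in\Q^*$. Over $\Q((T))$, the two factors of $F$ described by \eqref{roots} have discriminants $\sigma\eps T$ and $(1-\eps)T$, up to squares. So $\kappa$ has the square class of $\sigma\eps(1-\eps)$, which is trivial. By \eqref{conic}, $\Q(s)$ is therefore the quadratic extension of $\Q(T)$ generated by the square root of the discriminant.
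\end{proof}

\subsection{The primes dividing $a$}
At a prime not dividing $a$, Lemma~\ref{cover} provides unramified fibres near $T=0$. At the other primes we take $t$ between $t_1$ and $t_2$ in $p$-adic size.

\begin{lem}\label{local}
Let $p\mid a$, and fix a meaning of ``close''. If $\eta$ is sufficiently small in $\Q_p$, there are $s^+,s^-\in\Q_p^*$ such that, with $\lambda^\pm=1+Bs^\pm/2$:
\begin{itemize}
\item[i)] $F(t(s^\pm),X)$ is defined and separable, and has unramified splitting field over $\Q_p$;
\item[ii)] $s^\pm/(-4s^*)$ is close to $(1+ca)^{-c}$;
\item[iii)] $\lambda^\pm\ne0$, and $\lambda^-/\lambda^+$ is close to $-1$;
\item[iv)] $(1+\theta s^\pm)/\lambda^\pm$ and $(1+\theta's^\pm)/\lambda^\pm$ are close to $1$.
\end{itemize}
\end{lem}
\begin{proof}
At $\eps=0$ the polynomial $F$ becomes $X^k(X-1)^2-T$, multiplied by $X$ if $c=-1$. For $T=y^{2k}$ this splits in $\Q(\zeta_k)((y))$. Fix a large $j$ and put $t=(p^j\sqrt d)^{2k}$. By Lemma~\ref{puiseux}, the limit polynomial at $T=t$ splits in $\Q_p(\zeta_k)$, which is unramified because $p\nmid k$. It is also separable. Now let $\eta\to0$ with $t$ fixed. Eventually $F(t,X)$ has the same splitting field, so i) holds for every solution of $t(s)=t$.

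Substituting $s=4\xi/(T_1-T_2)$ turns $t(s)=t$ into
\[
(\xi+1)^2=\Delta\xi,\qquad \Delta=\frac{4(1/t-T_2)}{T_1-T_2}=\frac{4t_1}{t}\Big(1-\frac t{t_2}\Big)(1+o(1)).
\]
By \eqref{asym}, $-t_1$ has the square class of $\eps(1+ca)$, which is that of $d$. The number $t$ has the same square class, and $t/t_2$ is small. Thus $-\Delta$ is a square, and $\Delta\to0$. Hence there are two solutions $\xi^\pm\in\Q_p$, with $\xi^\pm+1=\pm\sqrt{-\Delta}\,(1+o(1))$. The corresponding points satisfy $s^\pm=-4t_1(1+o(1))$, which gives ii). Next,
\[
\lambda^\pm=1+\xi^\pm\frac{T_1+T_2}{T_1-T_2}=1+\xi^\pm+O(t_1)=\pm\sqrt{-\Delta}\,(1+o(1)),
\]
which gives iii). Finally, $1+\theta s^\pm$ and $1+\theta's^\pm$ differ from $\lambda^\pm$ by the two square roots of $(s^\pm)^2T_1T_2/4$, and
\[
\frac{(s^\pm)^2T_1T_2}{4(\lambda^\pm)^2}=\frac{t}{t-t_2}(1+o(1)).
\]
This is as small as we wish if $j$ was chosen large enough, which gives iv).
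\end{proof}

\subsection{Proof of Theorem A for $A_n$}
Fix $\eta$ so that Lemma~\ref{local} holds at every $p\mid a$, with ``close'' meaning congruent modulo $amp$. For $i=1,2$, the polynomial $F$ splits in $L((y))$, with $y^2=T-t_i$, for some number field $L$. The discriminant of $F$ is a constant times a power of $T$ times $(T-t_1)(T-t_2)$.

Let $S_1$ be a finite set of primes, containing $P$ and the primes dividing $6am$, such that outside $S_1$:
\begin{itemize}
\item $F$ and $B$ are integral, and $L$ is unramified;
\item $C$, $s^*$, $t_1$, $t_2$, $t_1-t_2$ and the constant in the discriminant are units;
\item $\rho_p=1$ in Lemma~\ref{puiseux} at each of $0,\infty,t_1,t_2$.
\end{itemize}
Take $\Sigma$ from Lemma~\ref{aux}, applied to $F(t(s),X)$ with $R=sq(s)$, and put $S=S_1\cup\Sigma$.

\emph{The local points.} For $p\mid a$, let $(s_p,\lambda_p)$ be one of the two pairs $(s^\pm,\lambda^\pm)$. At all other places of $S\cup\{\infty\}$ put $\lambda_p=1$, and choose $s_p$ as follows.

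For $p\in S_1$ with $p\nmid a$, let $s_p=s^*p^{ja\phi(a)}$ with $j$ large, where $\phi$ is Euler's function. Then $t(s_p)/(-\eps)^c$ is a small $a$-th power in $\Q_p$. By Lemmas~\ref{puiseux} and~\ref{cover}, $F(t(s_p),X)$ splits in the unramified field $\Q_p(\zeta_a)$. For $p\in\Sigma$, take $s_p$ from Lemma~\ref{aux}. Finally, let $s_\infty$ be a small real number with the sign of $-s^*$.

\emph{The reciprocity conditions.} Let $l$ divide $am$, and let $x=(x_p)$ be a tuple of nonzero local elements indexed by $S\cup\{\infty\}$. Define $\langle x\rangle_l\in(\Z/l)^*$ as the class of $[x_0]$, for any $x_0\in\Q^*$ sufficiently close to $x$. This symbol is multiplicative, and trivial on rational $S$-units. It is also trivial on any $x$ such that
\begin{equation}\label{trivial}
x_\infty>0,\qquad x_p\in1+l\Z_p\ \text{ for }p\mid l,\qquad \phi(l)\mid\ord_px_p\ \text{ for }p\nmid l.
\end{equation}
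The number $-4s^*$ is an $S$-unit. The tuple $(s_p/(-4s^*))$ satisfies \eqref{trivial} for $l=a$, by Lemma~\ref{local} ii) and because $a$ is even. Hence $\langle(s_p)\rangle_a=1$.

Put $\lambda=(\lambda_p)$. By Lemma~\ref{local} iv) and the choice of the other points, $(q(s_p)/\lambda_p^2)$ satisfies \eqref{trivial} for $l=m$. If $\theta\in\Q$, so do $((1+\theta s_p)/\lambda_p)$ and $((1+\theta's_p)/\lambda_p)$.

Now $\gcd(a,m)=\gcd(a,2+c)$ is $1$ or $3$. If it is $3$, then exchanging $s^+$ and $s^-$ at the prime $3$ changes the sign of $\langle\lambda\rangle_3$, by Lemma~\ref{local} iii). So in that case we may assume $\langle\lambda\rangle_3=1$. In either case there is a positive integer $u_0$, prime to $S$, with
\[
u_0\equiv1\pmod a,\qquad u_0\langle\lambda\rangle_m\equiv1\pmod m.
\]
Choose $s_0\in\Q$ close to $s_p$ at all places of $S\cup\{\infty\}$, and put $v_0=u_0s_0$. By the preceding two paragraphs, $(u_0,v_0)$ satisfies the hypotheses of Proposition~\ref{analytic} for $Q(u,v)=u^2q(v/u)$.

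\emph{The field.} Let $(u,v)$ be given by that proposition. Put $s=v/u$ and $t=t(s)=uv/Q(u,v)$, and let $K$ be the splitting field of $F(t,X)$. Since $s$ is close to $s_p$ for all $p\in S$, the field $K$ has group $A_n$, is linearly disjoint from $E$, and is unramified at $S$. Let $p\notin S$.

If $|t|_p<1$, then $p\mid uv$, so $p$ splits completely in $\Q(\zeta_a)$. If $|t|_p>1$, then $p\mid Q(u,v)$, so $p$ splits completely in $\Q(\zeta_m)$. In both cases the decomposition group is cyclic, by Lemma~\ref{cover} i) and Lemma~\ref{puiseux}.

Suppose that $|t|_p=1$. If $t$ is congruent to neither $t_1$ nor $t_2$, the discriminant is a unit and $p$ is unramified. Otherwise $t$ is congruent to exactly one $t_i$, and $\ord_p(t-t_i)$ is even by \eqref{conic}. By Lemma~\ref{puiseux}, $F(t,X)$ splits in $\Q_pL(\sqrt{t-t_i})$, which is unramified.

Hence $K$ is locally cyclic. \qed

\section{Values of $r(S_n)$ and $r(A_n)$}

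By Corollary B, computing $r(S_n)$ and $r(A_n)$ is purely a problem in group theory. In particular it does not depend on the two group-theoretic questions of \cite{BS}, which we do not address. Combining Corollary B with \cite[Theorem 1.1 and Section 4]{EM} gives, for instance, the following.

\begin{cor}
If $p>36$ is a prime which is not of the form $(q^d-1)/(q-1)$ with $q$ a prime power, then $r(A_p)=\lfloor(p+1)/3\rfloor$. Moreover,
\[
\limsup_{n\ \mathrm{even}}\frac{r(A_n)}n=\frac14,\qquad \limsup_{n\ \mathrm{odd}}\frac{r(A_n)}n=\frac13.
\]
\end{cor}

We have not proved the second part of Theorem A for alternating groups. This is why Corollary~\ref{products} allows only one alternating factor.

\end{document}
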